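\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\p}{\partial}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\hd}[1]{\medskip{\bf #1}.}
\newcommand{\pf}{\smallskip{\it Proof.} }

\begin{document}

\begin{center}
{\Large Global solutions of the integrable initial boundary\\[2pt] value problems for the KP-II equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The KP-II equation is studied on the half-plane $y>0$ with the boundary condition $w=cv_x$, where $w_x=v_y$. For the three integrable values $c=0,\pm1$, every real initial value of finite energy is shown to generate a unique global solution, which keeps its energy and depends analytically on the data. The same holds for all $c<0$. Smooth dependence fails for every positive $c$ except the integrable one.
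\end{abstract}

\section{Introduction}

Our subject is the initial boundary value (IBV) problem
\begin{align}
&v_t+v_{xxx}-6vv_x=-3w_y,\quad w_x=v_y,\qquad x\in\mathbb R,\ y>0,\label{kp}\\
&(w-cv_x)|_{y=0}=0,\label{bc}\\
&v|_{t=0}=v_0,\label{ic}
\end{align}
where $c$ is a real constant. Habibullin \cite{H} showed that the boundary condition (BC) is consistent with the Lax pair for $c=0,\pm1$. From Green identities he deduced that the energy
$$J_2=\int_0^\infty\!\!\int_{-\infty}^\infty v^2\,dx\,dy$$
is then an integral of motion. His formulas pass into (\ref{kp}), (\ref{bc}) under $y\to iy$, $w\to-iw$, and in this KP-II form all three conditions are real, see \cite{H2}. The computation in \cite{H} presupposes a smooth decaying solution. Does a solution exist, and is $J_2$ enough to control it?

Explicit solutions were found by dressing (Gudkova, Habibullin \cite{GH,HG}; Dubrovsky, Topovsky \cite{DT}). A spectral representation on the half-plane was derived under the assumption that a solution exists (Mantzavinos, Fokas \cite{MF}). Existence theorems are known for KP-II with a boundary transversal to the $x$-axis (Merlet, Paumond \cite{MP}) and, locally in time, for the fifth order KP-II equation on $y>0$ (Erdo\u gan, G\"urel, Tzirakis \cite{EGT}). On the whole plane KP-II is globally well-posed in $L^2$ (Bourgain \cite{B}; see \cite{Ha,HHK} for rougher data), which settles the case $c=0$ by even reflection. We know of no well-posedness result for $c\ne0$.

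A {\it solution} will mean a function $v$, continuous in $t$ with values in $L^2$ of the half-plane, such that $v(0)=v_0$ and
\begin{equation}\label{weak}
\int\big[v(\Phi_{xt}+\Phi_{xxxx}+3\Phi_{yy})-3v^2\Phi_{xx}\big]\,dt\,dx\,dy=0
\end{equation}
for all Schwartz functions $\Phi$ that vanish near the ends of the time interval and satisfy $\Phi_y=c\Phi_{xx}$ at $y=0$. This identity contains both (\ref{kp}) and (\ref{bc}). Uniqueness is understood among the solutions that belong, near each moment of time, to the Banach space $\cX$ of Section 5. We put $\jb\xi=(1+\xi^2)^{1/2}$ and $H^{s,0}=\jb{D_x}^{-s}L^2$.

\hd{Theorem 1} Let $c\le0$ or $c=1$. For every real $v_0\in L^2$ the problem (\ref{kp})--(\ref{ic}) has a unique solution, defined for all $t\in\mathbb R$, and $J_2=const$. For every $T$ the map $v_0\mapsto v$ is real analytic from $L^2$ to $C([-T,T];L^2)$. If $v_0\in H^{l,0}$ with $l\in\mathbb N$, then $v\in C(\mathbb R;H^{l,0})$.

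\hd{Theorem 2} Let $c>0$, $c\neq1$.

1) For $s>1/4$ and real $v_0\in H^{s,0}$ the problem has a unique solution on a time interval depending only on $\|v_0\|_{H^{s,0}}$. It depends analytically on $v_0$, and $J_2=const$.

2) For $0\le s<1/4$ and $0<t\le1$ the map $v_0\mapsto v(t)$ does not extend to a $C^3$ map from a neighbourhood of zero in $H^{s,0}$ to $H^{s,0}$.

\medskip
For smooth solutions $dJ_2/dt=6\int vw|_{y=0}\,dx$, which vanishes for every $c$. So the energy does not single out the integrable BC. Smoothness of the flow in $L^2$ does single it out among all $c>0$, and the following example shows where the difficulty lies.

\hd{Example} For $c>0$ the linearized problem has the solutions
$$\exp(i\xi x+i\nu\xi^3t-c\xi^2y),\qquad \nu=1+3c^2,$$
which run along the boundary. Such a wave excites its second harmonic, and the harmonic acts back on the wave. The coefficient of this cubic interaction, computed in (\ref{Gamma}) below, vanishes only at $c=1$.

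\medskip
We use Bourgain's spaces with an additional weight, as in \cite{B,TT}. For $c=1$ the space is enlarged by a summand that carries the second harmonic. The idea of absorbing a bad interaction in a sum space comes from \cite{BT,Ha}, and testing smoothness on the third iterate comes from \cite{B2}. We do not treat global existence for $0<c\ne1$, the endpoint $s=1/4$, the higher integrals of \cite{H}, or the KP-I form, in which two of the three BC are complex.

\section{How to compare the half-plane with the plane}

Let $(\tau,\xi)$ be dual to $(t,x)$, and let a hat denote the Fourier transform in these variables. Denote by $H(\xi)$ the self-adjoint operator $-\p_y^2$ on the half-line with $f'(0)=-c\xi^2f(0)$, and put
$$\Omega=\xi^3-3H(\xi)/\xi,\quad S(t)=e^{it\Omega},\quad\cL=\p_t-i\Omega,\quad\Lambda=\tau-\Omega .$$
Our problem is $\cL v=3\p_x(v^2)$. The continuous spectrum of $H$ has the eigenfunctions
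$$\phi(y,\eta)=\sqrt{2/\pi}\;\frac{\eta\cos\eta y-c\xi^2\sin\eta y}{\sqrt{\eta^2+c^2\xi^4}},\qquad\eta>0,$$
on which $\Lambda$ acts as $\sigma=\tau-\xi^3+3\eta^2/\xi$. For $c>0$ there is also one eigenvalue. The corresponding component of a function has the form $Ea$, where
$$\widehat{Ea}=\sqrt{2c}\,|\xi|e^{-c\xi^2y}\,\hat a(\tau,\xi),$$
and on it $\Lambda$ acts as $\tau-\nu\xi^3$. We call $|\Lambda|$ the modulation.

Put $\|f\|_b=\|\jb\Lambda^bf\|_{L^2}$. The same norm for $c=0$ is written $|f|_b$. Up to a constant it is the usual Bourgain norm of the even extension of $f$, with the weight $\jb\sigma^b$ and with $\eta$ dual to $y$. In this context $|\sigma|$ is called the free modulation. Fix
$$\theta=10^{-3},\qquad\delta=1/5,\qquad b=1/2+\varepsilon,$$
where $\varepsilon>0$ is small and is chosen last. Define
$$\|f\|_X=\big\|(1+\jb\Lambda\jb\xi^{-3})^\delta f\big\|_b,\qquad
\|F\|_Y=\big\|(1+\jb\Lambda\jb\xi^{-3})^\delta F\big\|_{b-1}.$$

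A function has frequency $N$ (a power of 2) if its transform is supported in $N\le|\xi|<2N$, and $P_N$ is the corresponding projection. We write $f(y)$ for $f$ as a function of $(t,x)$ at a fixed height, and $(f,h)=\int fh\,dt\,dx\,dy$. Constants may depend on $c$ and $\varepsilon$. The sign $\la$ means $\ls$ up to a factor $N^{C\varepsilon}$, where $C$ is absolute and $N\ge1$ is the largest frequency involved.

Let $h$ have frequency $N_0\le N$ and norm one in the dual space $Y^*$. Split it as $h'+h''$ according to whether $\jb\Lambda\le N^3$ or not. Comparison of the weights gives
\begin{equation}\label{split}
\|h'\|_b+N^{3/2}\|h''\|_{L^2}\la(N/\jb{N_0})^{3\delta}.
\end{equation}

From the theory on the plane we take the estimates
\begin{equation}\label{str}
\|f\|_{L^4}\ls|f|_b,\qquad\|f_1f_2\|_{L^2}\ls(N_1/N_2)^{1/2}|f_1|_b|f_2|_b ,
\end{equation}
where $|\xi_1|\ls N_1$ and $f_2$ has frequency $N_2$ (\cite{Ha}, Section 3). We also use the resonance inequality: if three vectors $(\tau_j,\xi_j,\eta_j)$ add up to zero, then
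\begin{equation}\label{res}
|\sigma_1+\sigma_2+\sigma_3|\ge3|\xi_1\xi_2\xi_3| .
\end{equation}
Since $\int\jb\sigma^{-2b}d\eta\ls|\xi|^{1/2}\jb{\tau-\xi^3}^{-1/2}$, the Cauchy--Schwarz inequality and the embedding $H^{1/4}_t\subset L^4_t$ give, for $|\xi|\ls N_1$,
\begin{equation}\label{ftr}
\|f(y)\|_{L^2}+\|f(y)\|_{L^4_tL^2_x}\ls N_1^{1/4}|f|_b .
\end{equation}
Finally, the free norms of an exponential profile $e^{-\beta y}$ are found from
\begin{equation}\label{ext}
\int\frac{\jb\sigma^{2b'}\beta^2\,d\eta}{(\beta^2+\eta^2)^2}\ls\frac1\beta\Big(\jb{\tau-\xi^3}+\frac{\beta^2}{|\xi|}\Big)^{2b'},\qquad0\le b'<\frac34 .
\end{equation}

\hd{Lemma 1} Let $1/2<b'<3/4$ and $N\ge1$. If $f$ has no component $Ea$ and $|\xi|\ls N$, then $|f|_{b'}\ls N^{3(b'-1/2)}\|f\|_{b'}$.

\pf Fix $(\tau,\xi)$. The passage from the expansion in $\phi(y,\eta')$ to the cosine expansion is unitary onto its range. By Green's formula its kernel off the diagonal is
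$$\sqrt{2/\pi}\;\frac{c\xi^2\phi(0,\eta')}{\eta^2-\eta'^2},\qquad |c\xi^2\phi(0,\eta')|\ls\min(\xi^2,\eta').$$
Split it into dyadic blocks $\jb{\sigma'}\sim L'$, $\jb\sigma\sim L$. The blocks with $L<8L'$ have norm at most 1, and they are summed by Schur's test thanks to the factor $(L/L')^{b'}$.

Let $L\ge8L'$. Put $\ell=|\xi|L$, $\ell'=|\xi|L'$ and $\lambda=\xi(\xi^3-\tau)/3$. The set $|\eta^2-\lambda|\ls\ell$ has measure $\ls\ell(\ell+|\lambda|)^{-1/2}$, and $\eta^2\ls\ell+|\lambda|$ on it. The same holds with primes. Since $|\eta^2-\eta'^2|\gtrsim\ell$, the square of the Hilbert--Schmidt norm of the block is
$$\ls\frac1{\ell^2}\cdot\frac{\ell}{\sqrt{\ell+|\lambda|}}\cdot\ell'\min\big(\xi^2,\sqrt{\ell'+|\lambda|}\big)\ls\frac{L'}L\min\Big(1,\frac{|\xi|^3}{L}\Big)^{1/2}.$$
It remains to note that $\sum_{L'\le L}(L/L')^{b'-1/2}\min(1,N^3/L)^{1/4}\ls N^{3(b'-1/2)}$, where the sum is over both indices. $\square$

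\medskip
Fix a large $K=K(c)$ and then a small $c_0=c_0(K)>0$. Write any function as $f=u+g$, where $g=Ea$ is the part of its discrete component with
$$|\xi|\ge1,\qquad|\tau-\nu\xi^3|\le c_0|\xi|^3 .$$
We call $g$ an {\it edge wave}, $a$ its amplitude, and $u$ an {\it interior wave}. This splitting does not increase any of the norms defined by $\Lambda$. For $c\le0$ all waves are interior.

\hd{Lemma 2} Let $N\ge1$. For any $f$ and any interior wave $u$ with $|\xi|\ls N$,
\begin{equation}\label{cmp}
|u|_b\la\|u\|_b,\qquad|f|_b\ls N^2\|f\|_b,\qquad|f|_{b+\delta}\ls N^3\|f\|_X .
\end{equation}
If $c>0$ and $u$ has frequency $N$, then
\begin{equation}\label{tr}
\|u(y)\|_{L^2}\ls(Ny+N^{-1})^{1/2}\|u\|_b .
\end{equation}

\pf By (\ref{ext}), $|Ea|_{b'}\ls\|(\jb{\tau-\nu\xi^3}+|\xi|^3)^{b'}\hat a\|_{L^2}$. On the discrete component of an interior wave, $|\xi|^3\ls\jb{\tau-\nu\xi^3}$. Together with Lemma 1 this gives (\ref{cmp}).

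For the continuous component, (\ref{tr}) follows by Cauchy--Schwarz from $|\phi|^2\ls\eta(y+\xi^{-2})$ and $\int_0^\infty\eta\jb\sigma^{-2b}d\eta\ls|\xi|$. The discrete component of $u$ contributes $\ls N\cdot N^{-3b}$. $\square$

\section{Edge waves and their second harmonic}

In this section $c>0$ and all edge waves satisfy $\|g\|_b\le1$. Put $\omega_N(y)=e^{-c'N^2y}$, where $c'>0$ may decrease from line to line.

For a product of two amplitudes write $\xi=\xi_1+\xi_2$ and $M=\xi_1-\xi_2$, so that $\xi_1^3+\xi_2^3=(\xi^3+3\xi M^2)/4$. Let $T_\mu(a_1,a_2)$ be the product with a symbol $\mu(\tau,\xi_1,\xi_2)$ inserted into the convolution. Cauchy--Schwarz gives
\begin{equation}\label{airy}
\|T_\mu(a_1,a_2)\|_{L^2}^2\ls\sup_{\tau,\xi}\int\frac{|\mu|^2\,dM}{\jb{\tau-\nu(\xi^3+3\xi M^2)/4}^{2b}}\ls\sup\frac{|\mu|^2}{|\xi M|+|\xi|^{1/2}} .
\end{equation}
In particular $\|a\|_{L^4}\ls N^{-1/8}$ at frequency $N$: square the parts with $\xi>0$ and $\xi<0$ separately. The Strichartz estimate for the Airy equation \cite{KPV} gives $\|a\|_{L^4_tL^\infty_x}\ls N^{-1/4}$. Hence an edge wave $g$ of frequency $N$ satisfies
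\begin{equation}\label{e1}
\|g(y)\|_{L^4}\ls N^{7/8}\omega_N,\qquad\|(gf)(y)\|_{L^2}\ls N^{3/4}N_1^{1/4}\omega_N|f|_b ,
\end{equation}
where $f$ has $|\xi|\ls N_1$ and (\ref{ftr}) was used.

Now let $N_1\le N/K$, let $g_1$ have frequency $N_1$, and let $g_2,g_3$ have frequencies in $[N/4,N]$. Then
\begin{equation}\label{e2}
\|(g_1g_2)(y)\|_{L^2}\ls N_1\omega_N,\qquad\|P_{N_1}(g_2g_3)(y)\|_{L^2}\ls N^{3/2}m\,\omega_N ,
\end{equation}
where
$$m=\min\big(N_1^{-1/2},(N_1N)^{1/2}\big)\le N^{1/4}.$$
Both bounds follow from (\ref{airy}), except the second entry of $m$. That entry comes from Bernstein's inequality in $x$ and the embedding of the amplitudes in $L^\infty_tL^2_x\cap L^2$.

The second harmonic is described by
$$k(\xi,y)=\tfrac c2\,\xi^2e^{-c\xi^2y/2},\qquad B(a_1,a_2)=T_\mu(a_1,a_2),$$
where $\mu$ is the indicator of the set
$$|\xi|\ge4,\qquad|M|\le|\xi|^\theta,\qquad|\tau-\nu\xi^3/4|\le|\xi|^{1+3\theta}.$$
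Functions of $(\xi,y)$ such as $k$ act as Fourier multipliers in $x$.

\hd{Lemma 3} Let $N$ be large, and let $N_3$ and the frequencies of $g_1,g_2$ lie in $(N/K,N]$. Put $B=P_{N_3}B(a_1,a_2)$. Then $(kB,g)=0$ for every edge wave $g$, and
$$\|B\|_{L^2}\ls N^{-1/4},\qquad\|(P_{N_3}(g_1g_2)-kB)(y)\|_{L^2}\ls N^{3/2-\theta/2}\omega_N .$$

\pf The first claim holds because the supports in $(\tau,\xi)$ are disjoint, and the second is (\ref{airy}). The product $g_1g_2$ has the symbol
$$\tfrac c2|\xi^2-M^2|\,e^{-c(\xi^2+M^2)y/2}=O(N^2\omega_N).$$
By (\ref{airy}) the region $|M|>|\xi|^\theta$ contributes $N^{3/2-\theta/2}\omega_N$. In the rest of the complement of the set defining $B$, the integral in (\ref{airy}) for a bounded symbol is $O(N^{\theta-1-3\theta})$, which is better. On the set itself the symbol differs from $k$ by $O(N^{2\theta}\omega_N)$. $\square$

\medskip
For the rest of the section let $c=1$, so that $\nu=4$. Put $\kappa=29/20$ and, for $|\xi|\ge4$,
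$$\gamma=|\xi|^\kappa\le\xi^2/2,\qquad\rho(\xi,y)=\frac{\xi^2}{\xi^2-\gamma}\,e^{-\gamma y}-2e^{-\xi^2y/2}.$$
This profile satisfies the BC $\rho_y=-\xi^2\rho$ at $y=0$. Its main property is the cancellation
\begin{equation}\label{null}
\int_0^\infty\rho\,e^{-(\xi^2+M^2)y/2}\,dy=O\Big(\frac{\gamma+M^2}{\xi^4}\Big),\qquad|M|\ls|\xi| .
\end{equation}
Indeed, $\xi^2$ times the integral is a smooth function of $\gamma/\xi^2$ and $M^2/\xi^2$, equal to $2-2=0$ at the origin.

Let $Q$ be the space of functions $q(t,x)$ with $|\xi|\ge4$ and the norm
$$\|q\|_Q=\big\||\xi|^{1/4-\theta}W^2\hat q\big\|_{L^2},\qquad W=1+|\tau-\xi^3|\,|\xi|^{-1-3\theta}.$$
A function $\rho q$ with $q\in Q$ is called a {\it layer}. Multiplication by a function $\psi(t)\in C_0^\infty$ is bounded on $Q$. Cauchy--Schwarz in $\tau$ shows that $q\mapsto\rho q$ is bounded from $Q$ to $L^2\cap C_b(\mathbb R;L^2)$. In Lemma 3 we have $\|B\|_Q\ls N^{-\theta}$.

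\hd{Lemma 4} Let $q,q'$ have frequency $N$ and norm at most 1 in $Q$.

1) $\|(\rho q)(y)\|_{L^2}\ls N^{-1/4+\theta}e^{-N^\kappa y}$ and $\|(\rho q)(y)\|_{L^4}\ls N^{3\theta}e^{-N^\kappa y}$. Moreover $|\rho q|_b\la N^{1/4+\theta}$ and $|\rho q|_{b+\delta}\ls N$.

2) If the edge waves $g_1,g_2$ have frequencies comparable to $N$, then
$$N|(\rho q,g_1g_2)|+N|(\rho q,kB(a_1,a_2))|\ls N^{-1/20+\theta}.$$

3) $\cL(\rho q)=3\p_x(kq)+Rq$, where $\|Rq\|_Y+|(Rq,\rho q')|\ls N^{-1/50}$.

\pf 1) We have $|\rho|\ls e^{-\gamma y}$, which gives the first bound. The computation (\ref{airy}), with the modulation scale $L=N^{1+3\theta}$ in place of 1, gives $\|q\|_{L^4}\ls L^{3/8}N^{-1/8}N^{-1/4+\theta}\le N^{3\theta}$, and likewise for $(\rho q)(y)$. The free norms follow from (\ref{ext}) with $\beta=\gamma$ and $\beta=\xi^2/2$.

2) Integrate in $y$ first. By (\ref{null}) this leaves $q$ paired with $T_\mu(a_1,a_2)$, where $|\mu|\ls(N^\kappa+M^2)/N^2$. By (\ref{airy}), $\|T_\mu\|_{L^2}\ls N^{\kappa-9/4}+N^{-1}$. Multiply this by $N\|q\|_{L^2}\ls N^{3/4+\theta}$.

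3) Since $\rho$ satisfies the BC, direct differentiation gives the identity with
$$\widehat{Rq}=\Big(i(\tau-\xi^3)\rho+\frac3{i\xi}\,\frac{\xi^2\gamma^2}{\xi^2-\gamma}e^{-\gamma y}\Big)\hat q .$$
Therefore $\|W\widehat{Rq}(y)\|_{L^2}\ls N^{2\kappa-5/4+\theta}e^{-N^\kappa y}$, and $|(Rq,\rho q')|\ls N^{\kappa-3/2+2\theta}$.

Take $h=h'+h''$ as in (\ref{split}) with $N_0=N$. Then $\|W^{-1}\widehat{h'}(y)\|_{L^2}\la(Ny+N^{-1})^{1/2}$. For the interior part this is (\ref{tr}), and on the edge part $W\gtrsim N^{2-3\theta}$. Integration in $y$ gives $|(Rq,h')|\la N^{\kappa/2-3/4+\theta}=N^{-1/40+\theta}$. Finally, $\|Rq\|_{L^2}\ls N$ and $\|h''\|_{L^2}\la N^{-3/2}$. $\square$

\section{Interaction of three waves}

Take functions $f_1,f_2,f_3$ of frequencies $N_1\le N_2\le N_3=N$, with $N$ large. All frequencies up to $N^{-2}$ are united in one block, to which we assign $N_1=N^{-2}$. Each $f_j$ either satisfies $\|f_j\|_b\le1$ or, when $c=1$, is a layer $\rho q_j$ with $\|q_j\|_Q\le1$. The integral
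$$I=\int f_1f_2f_3\,dt\,dx\,dy$$
vanishes unless $N_2\ge N/4$. If $c>0$, no factor is a layer and $N_1>N/K$, put
$$I^\flat=(kB(a_1,a_2),f_3)+(kB(a_1,a_3),f_2)+(kB(a_2,a_3),f_1),$$
where $a_j$ is the amplitude of the edge part of $f_j$. In all other cases put $I^\flat=0$.

\hd{Proposition 1} 1) If $N_1\ge N^\theta$, or one of $f_2,f_3$ is a layer, then
$$N|I-I^\flat|\la N^{-\theta/8}.$$

2) In the remaining case $N|I|\la N^{1/4+2\theta}$. If in addition $f_1$ is a layer or $\|f_1\|_X\le1$, then $N|I|\la N^{-1/20+3\theta}$.

\pf Split each factor that is not a layer into its interior and edge parts. Interior waves and layers have $L^4$ norms $\la1$, by (\ref{str}), (\ref{cmp}) and Lemma 4.

\smallskip
{\it Step 1. One factor is a layer $\rho q$ of frequency greater than $N/K$.} Of the other two factors, one has frequency at least $N/4$. Call it $f'$ and call the last one $f$.

Let $f'$ be an interior wave or a layer, and put $\beta=c'N^\kappa$. By (\ref{tr}) or Lemma 4, $e^{-\beta y}\|f'(y)\|_{L^2}\ls N^{(1-\kappa)/2}$. Also
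$$\int_0^\infty e^{-\beta y}\|f(y)\|_{L^4}\,dy\la\beta^{-9/16}.$$
For an interior wave or a layer, H\"older's inequality gives even $\beta^{-3/4}$. For an edge wave of frequency $n$, (\ref{e1}) gives $n^{7/8}\min(\beta^{-1},n^{-2})\le\beta^{-9/16}$. With the $L^4$ bound of Lemma 4 we get
$$N|I|\la N^{3/2+3\theta-17\kappa/16}=N^{-13/320+3\theta}.$$

Let $f'$ be an edge wave. If $f$ is an edge wave of frequency greater than $N/K$, part 2 of Lemma 4 applies. Otherwise $\|(ff')(y)\|_{L^2}\la N\omega_N$ by (\ref{e1}), (\ref{e2}) and Lemma 4. Then $N|I|\la N\cdot N^{-1/4+\theta}\cdot N^{-1}$.

\smallskip
{\it Step 2. There are no layers and $N_1>N/K$.} For three interior waves, $I$ is half the integral of the even extensions. By (\ref{res}) one free modulation is $\gtrsim N^3$. Placing that factor in $L^2$ and the others in $L^4$ gives $N|I|\la N^{-1/2}$.

If an interior wave $u$ and an edge wave $g$ have frequencies comparable to $N$, then (\ref{tr}) and (\ref{e1}) give, for any $f$,
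\begin{equation}\label{mixed}
N|(ug,f)|\ls N\cdot N^{-1/2}N^{7/8}\|\omega_N\|_{L^{4/3}}\|f\|_{L^4}\ls N^{-1/8}\|f\|_{L^4}.
\end{equation}
This covers two interior waves and one edge wave. For two edge waves and one interior wave, Lemma 3 and (\ref{tr}) show that $NI$ differs from the corresponding term of $NI^\flat$ by $O(N^{-\theta/2})$. For three edge waves the numbers $\tau_j-\nu\xi_j^3$ would have to add up to $-3\nu\xi_1\xi_2\xi_3$. This is impossible for small $c_0$, so $I=0$. By Lemma 3 the edge parts do not contribute to the last argument in the terms of $I^\flat$.

\smallskip
{\it Step 3. $N_1\le N/K$ and $f_2,f_3$ are not layers.} If one of $f_2,f_3$ is interior and the other is an edge wave, we have (\ref{mixed}) with $f=f_1$. If they are of the same type, we claim that for $d=0$ and for $d=\delta$
\begin{equation}\label{hl}
N|I|\la m\,(N_1N^2)^{-d}|f_1|_{b+d}+m'|f_1|_b ,
\end{equation}
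where $m'\ls N^{-1/8}$, and also $m'\ls N_1^{-1/2}$ when $N_1\ge1$. For the united block $N_1=N^{-2}$ we have $N|I|\la N^{-1/2}|f_1|_b$ directly, from (\ref{str}) or from (\ref{ftr}) and (\ref{e2}). So assume $N_1N^2>1$.

Let $f_2,f_3$ be interior. By (\ref{res}) one free modulation is $\gtrsim N_1N^2$. If it belongs to $f_2$ or $f_3$, place that factor in $L^2$ and use the bilinear estimate (\ref{str}) for the other two. This gives $m'=N^{-1/2}$. If it belongs to $f_1$, either place $f_1$ in $L^2$ and the others in $L^4$, or place $f_3$ in $L^2$ and use (\ref{str}) for $f_1f_2$. These two choices give the two entries of $m$ in the first term of (\ref{hl}).

Let $f_2,f_3$ be edge waves, and suppose that both modulations are at most a small multiple of $N_1N^2$. Since $\xi_2^3+\xi_3^3=-\xi_1(\xi_2^2+|\xi_2\xi_3|+\xi_3^2)$, only the part of $f_1$ with $(\tau_1-\xi_1^3)/\xi_1\gtrsim N^2$ contributes. There $|\sigma_1|\gtrsim N_1N^2+\eta^2/N_1$, so by Cauchy--Schwarz this part satisfies
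$$\|f_1(y)\|_{L^2}\ls N^{-1/2}(N_1N^2)^{-d}|f_1|_{b+d}.$$
With (\ref{e2}) we obtain the first term of (\ref{hl}).

If instead $f_3$, say, has modulation $\gtrsim N_1N^2$, then $\|f_3(y)\|_{L^2}\ls N_1^{-1/2}\omega_N$. Estimate (\ref{e1}) for $f_2f_1$ gives $N|I|\ls(N_1N)^{-1/4}|f_1|_b$. Bernstein's inequality gives $\|P_{N_1}(f_2f_3)(y)\|_{L^2}\ls N\omega_N$, and with (\ref{ftr}) we also get $N|I|\ls N_1^{1/4}|f_1|_b$. The smaller of these two coefficients is an admissible $m'$, and (\ref{hl}) is proved.

We have $m\le N^{1/4}$ and $m(N_1N^2)^{-\delta}\le N^{1/4-3\delta/2}=N^{-1/20}$. So for $N_1<N^\theta$ part 2 of the proposition follows from (\ref{mixed}), (\ref{hl}), (\ref{cmp}) and Lemma 4. If $N_1\ge N^\theta$ and $f_1$ is an interior wave or a layer, part 1 follows from (\ref{mixed}) and from (\ref{hl}) with $d=0$, because $|f_1|_b\la N_1^{1/4+\theta}$.

\smallskip
{\it Step 4. As in Step 3, but $f_1=g_1$ is an edge wave and $N_1\ge N^\theta$.} If $f_2,f_3$ are of different types, (\ref{e2}) and (\ref{tr}) give $N|I|\ls N^{-1/2}$. If both are edge waves, one of them has modulation $\gtrsim N_1N^2$. Placing it in $L^2$ and using (\ref{e2}) gives the same bound.

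Let both be interior. Split the even extension of $g_1$ as $g'+g''$ by a smooth cutoff to $|\eta|\ls r$, where $r$ is a small multiple of $N_1N$. For large $K$ the free modulation of $g'$ is a small fraction of $N_1N^2$. By (\ref{res}), one of $f_2,f_3$ then has free modulation $\gtrsim N_1N^2$. Hence $g'$ contributes to $N|I|$ an amount
$$\la N(N_1N^2)^{-1/2}\|g'\|_{L^4}\ls N_1^{-1/2}N_1^{3/8}\le N^{-\theta/8}.$$
The profile of $g''$ is obtained by cutting off $2c\xi^2/(c^2\xi^4+\eta^2)$ to $|\eta|\gtrsim r$. Integration by parts bounds it by $(N_1^2/r)\jb{ry}^{-3}$. As $\|\hat a_1\|_{L^1}\ls N_1^{1/2}$, we get $\|g''(y)\|_{L^\infty}\ls N_1^{5/2}N^{-1}\jb{ry}^{-3}$. By (\ref{tr}), $g''$ contributes
$$\ls N_1^{5/2}\int_0^\infty\jb{ry}^{-3}(Ny+N^{-1})\,dy\ls N_1^{1/2}N^{-1}.\qquad\square$$

\section{Local solutions}

We now define the space $\cX$ of solutions and the space $\cY$ of right-hand sides.

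For $c\le0$ put $\cX=X$ and $\cY=Y$.

For $0<c\ne1$ fix $s>1/4$ and put $\cX=\jb{D_x}^{-s}X$, $\cY=\jb{D_x}^{-s}Y$.

For $c=1$ put
$$\|z\|_{X_*}=\|z\|_X+\sup_q|(z,\p_xkq)|,\qquad\|F\|_{Y_*}=\|F\|_Y+\sup_q|(F,\rho q)|,$$
where $q$ runs over the elements of the unit ball of $Q$ with bounded $\xi$-support. Then take the sums of Banach spaces
$$\cX=X_*+\rho Q,\qquad\cY=Y_*+\p_xkQ .$$

Let $s=0$ in the first and third cases. In all cases $\cX\subset C_b(\mathbb R;H^{s,0})$. Fix $\psi\in C_0^\infty(\mathbb R)$ equal to 1 on $[-1,1]$.

\hd{Lemma 5} The function $Z=S(t)v_0+\int_0^tS(t-t')F(t')\,dt'$ satisfies
$$\|\psi Z\|_\cX\ls\|v_0\|_{H^{s,0}}+\|F\|_\cY .$$

\pf Conjugation by $S(t)$ reduces the estimate from $L^2\times Y$ to $X$ to the standard bound $\|\psi\int_0^tF\|_{H^{b'}}\ls\|F\|_{H^{b'-1}}$, $1/2<b'<1$ (see \cite{Ha}, Section 2). It is used for $b'=b$ and $b'=b+\delta$. This settles $c\ne1$.

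Let $c=1$. By Lemma 4, summed over frequencies, $R$ is bounded from $Q$ to $Y_*$. For $F\in Y_*$, the skew-symmetry of $\cL$ gives
$$3(\psi Z,\p_xkq)=-(F,\rho\psi q)-(\psi'Z,\rho q)-(\psi Z,Rq).$$
All three terms are bounded as required, since $X\subset Y^*$. So $\psi Z\in X_*$. For $F=3\p_xkq$ we have
$$\int_0^tS(t-t')F\,dt'=\rho q-S(t)(\rho q)|_{t=0}-\int_0^tS(t-t')Rq\,dt' .$$
After multiplication by $\psi$ the first term is a layer, and the others lie in $X_*$. $\square$

\medskip
Let $P_{<n}$ be the projection onto $|\xi|<n$, and put
$$\Pi_n(v_1,v_2)=P_{<n}\p_x(P_{<n}v_1\cdot P_{<n}v_2).$$

\hd{Proposition 2} There is $\theta'>0$ such that for large dyadic $n$
$$\|\p_x(v_1v_2)-\Pi_n(v_1,v_2)\|_\cY\ls n^{-\theta'}\|v_1\|_\cX\|v_2\|_\cX .$$

\pf Normalize $v_1,v_2$. For $c=1$ write $v_j=z_j+\rho q_j$ with $\|z_j\|_{X_*}+\|q_j\|_Q\ls1$; otherwise $z_j=v_j$. Decompose both factors and the product into frequency blocks. The difference in question consists of the triples of blocks whose largest frequency $N$ is at least $n$. After the frequencies up to $N^{-2}$ are united, there are $O(\log N)$ triples for each $N$. It therefore suffices to gain a power of $N$ for each triple.

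Fix a triple and let $N_0$ be the frequency of the product. Put $B=P_{N_0}B(a_1,a_2)$, where $a_j$ are the edge amplitudes of the blocks of $z_j$; for $c\le0$ put $B=0$. Note that $B=0$ unless all three frequencies exceed $N/K$. Write the term of the triple as $F+\p_xkB$.

\smallskip
{\it The case $c\le0$ or $c=1$.} For $c=1$ we have $\|B\|_Q\ls N^{-\theta}$, so only $F$ has to be estimated. Pair it with $h=h'+h''$ from (\ref{split}). Since $1-3\delta=2/5$,
$$\|N^{-1}\p_xh'\|_b+N^{1/2}\|\p_xh''\|_{L^2}\la(\jb{N_0}/N)^{2/5}.$$

For $h''$ we estimate the product, with $kB$ removed, in $L^2$. If the factors are not both edge waves, its norm is $\la N^{3/8}$ by the $L^4$ bounds. If they are, Lemma 3 and (\ref{e2}) give three cases. The norm is $\ls1$ when one factor has frequency at most $N/K$. It is $\ls N^{1/2-\theta/2}$ when all frequencies exceed $N/K$. It is $\ls N^{1/2}\min(N_0^{-1/2},N^{1/4})$ when $N_0\le N/K$. In each case $|(F,h'')|\la N^{-\theta/2}$.

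For $h'$ apply Proposition 1 with $N^{-1}\p_xh'$ as one of the factors. If this factor is the lowest one and $N_0<N^\theta$, its norm $\la N^{-2/5+\theta}$ beats the loss $N^{1/4+2\theta}$. In all other situations the proposition gains a power directly, apart from $I^\flat$. The term of $I^\flat$ containing $B(a_1,a_2)$ has been removed from $F$. The other two terms pair a block of $z_j$ with $kB'$, where $\|B'\|_Q\la N^{-\theta}$ by Lemma 3. After multiplication by $N$ they are $\la N^{-\theta}\|z_j\|_{X_*}$. Thus $\|F\|_Y\la N^{-\theta/8}$.

For $c=1$ we must also pair $F$ with $\rho q$. Apply Proposition 1 with the layer $N^{-1}\p_x\rho q$ as a factor, so that $I^\flat=0$. The removed term $(\p_xkB,\rho q)$ is small by part 2 of Lemma 4. Hence $\|F\|_{Y_*}\la N^{-\theta/8}$.

\smallskip
{\it The case $0<c\ne1$.} The same argument, without layers, applies to everything except the terms containing $B$ or $B'$. By Lemma 3 and (\ref{tr}), each of these is $\la N^{1/4}$ in the unweighted norms. They occur only when all three frequencies are comparable, and then the weights $\jb\xi^s$ supply the factor $N^{-s}$. In all other triples the weights supply a bounded factor. Since $s>1/4$, we gain a power when $\varepsilon$ is small. $\square$

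\medskip
The proof also shows that, for every $c$, the triples whose lowest frequency is at most $N/K$ define a bounded map $X\times X\to Y$. This will be used in Section 6.

Let $0<T\le1$, let $\cX_T$ be the space of restrictions to $[-T,T]$, and put
$$\cN(v_1,v_2)=\int_0^tS(t-t')\p_x(v_1v_2)\,dt'.$$
The $L^4$ bounds give $\|\Pi_n(v_1,v_2)\|_{L^2}\le C_n\|v_1\|_\cX\|v_2\|_\cX$. We have $L^{4/3}_tL^2\subset Y$, since $b+\delta-1<-1/4$, and layers lie in $L^\infty_tL^2$. So multiplication of $\Pi_n$ by the indicator of $[-T,T]$ gives an element of $\cY$ with a factor $T^{1/4}$ in its norm. By Lemma 5 and Proposition 2, the norm of $\cN$ on $\cX_T$ is
\begin{equation}\label{small}
\ls\inf_n\,(n^{-\theta'}+C_nT^{1/4})\longrightarrow0,\qquad T\to0 .
\end{equation}
By the contraction principle, the equation
\begin{equation}\label{duh}
v=S(t)v_0+3\cN(v,v)
\end{equation}
has a solution in $\cX_T$ with $T$ depending only on $\|v_0\|_{H^{s,0}}$, and this solution is analytic in $v_0$. For small data one can take $T=1$. By (\ref{small}), any two solutions in $\cX_T$ with the same initial value coincide for small $|t|$. The space $\cX$ is invariant under time shifts, so they coincide wherever both are defined. In particular, real data give real solutions.

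For $v\in\cX_T$, equation (\ref{duh}) is equivalent to (\ref{weak}) with $v(0)=v_0$. Indeed, the right side of (\ref{duh}) satisfies the weak linear equation with the source $3\p_x(v^2)$, as one sees by replacing the source with $3\Pi_n(v,v)$ and letting $n\to\infty$. A weak solution of the linear problem is determined by its initial value, because the Schwartz functions that satisfy the BC and have compact $\xi$-support away from zero form a core for $\Omega$.

\section{How to recognize the integrable BC}

Here we prove part 2 of Theorem 2. Let $0<c\ne1$. The first three Taylor terms of the solution at zero are
$$A_1=S(t)v_0,\qquad A_2=3\cN(A_1,A_1),\qquad A_3=6\cN(A_1,A_2).$$
A $C^3$ extension would imply $\|A_3(t)\|_{H^{s,0}}\ls\|v_0\|^3_{H^{s,0}}$.

Choose $\alpha>0$ with $2s+\alpha<1/2$ and put $\Delta=N^{-1/2-\alpha}$. Take $v_0=Ea_0$, where $\hat a_0(\xi)=\Delta^{-1/2}$ for $\big||\xi|-N\big|\le\Delta$ and $\hat a_0=0$ elsewhere. Then $\|v_0\|_{H^{s,0}}\sim N^s$.

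Near $\xi=N$ the function $A_3$ receives two contributions. The first comes from the part of $A_2$ with $|\xi|\le2\Delta$. It involves only triples with one low frequency, so it is $O(1)$ in $L^2$ by the remark after Proposition 2. The second comes from the part of $A_2$ near $2N$. Let $\xi_1,\xi_2$ be near $N$ and $\xi_3$ near $-N$, and put $\zeta=\xi_1+\xi_2$, $\xi=\zeta+\xi_3$. Up to a nonzero constant and the factor $e^{i\nu\xi^3t}$, the projection of the second contribution on the eigenfunction of $H(\xi)$ is
\begin{equation}\label{A3}
\iint\xi\zeta\,|\xi\xi_1\xi_2\xi_3|\prod_{j=1}^3\hat a_0(\xi_j)\int_0^te^{i\varpi t'}G(t')\,dt'\,d\xi_1\,d\xi_2 .
\end{equation}
Here $\varpi=\nu(\xi_1^3+\xi_2^3+\xi_3^3-\xi^3)=O(N\Delta^2)\to0$ and
$$G(t')=\int_0^{t'}\Big(e^{it''(\Omega(\zeta)-\nu\xi_1^3-\nu\xi_2^3)}e^{-c(\xi_1^2+\xi_2^2)y},\ e^{-c(\xi^2+\xi_3^2)y}\Big)_{L^2_y}dt'' .$$
Rescaling $y$ by $N^2$ gives
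$$N^5G(t')=\int\frac{e^{iN^3t'(\lambda-\lambda_0)}-1}{i(\lambda-\lambda_0)}\,d\mu(\lambda),\qquad\lambda_0=\frac{\nu(\xi_1^3+\xi_2^3)}{N^3}\to2\nu ,$$
where $\mu$ is the spectral measure of $\Omega(\zeta/N)$ for the two rescaled exponentials.

The spectrum of $\Omega(2)$ is $(-\infty,8]\cup\{8\nu\}$. Since $c\ne1$, the point $2\nu$ differs from both $8$ and $8\nu$. Near this point $\mu$ therefore has a density that is smooth in $\lambda$ and in the parameters $\xi_j/N$; for $c>1$ the density is zero. It follows that $N^5G$ is uniformly bounded. Away from $2\nu$ the oscillating term averages out in $t'$, and near $2\nu$ the Sokhotski--Plemelj formula applies. So the mean of $N^5G$ over $[0,t]$ tends, uniformly in the $\xi_j$, to $i\Gamma$, where
$$\Gamma=\int_0^\infty f\,e^{-2cy}\,dy,\qquad f=(\Omega(2)-2\nu+i0)^{-1}e^{-2cy}.$$

Put $p^2=c^2-1$, where $p>0$ for $c>1$, and $p$ is imaginary, with the sign fixed by the limit $+i0$, for $c<1$. Then $\frac32(f''-4p^2f)=e^{-2cy}$ and $f'(0)=-4cf(0)$. Solving this gives
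\begin{equation}\label{Gamma}
f=\frac16\Big(e^{-2cy}-\frac c{2c-p}\,e^{-2py}\Big),\qquad
\Gamma=\frac{p\,(c-p)}{24\,c\,(2c-p)(c+p)} .
\end{equation}
The expression for $\Gamma$ vanishes only when $p=0$, that is, at the integrable value $c=1$.

Thus for $c\ne1$ the modulus of (\ref{A3}) is $\gtrsim tN\Delta^{1/2}$ when $|\xi-N|\le\Delta$. Consequently, for fixed $t$ and large $N$,
$$\|A_3(t)\|_{H^{s,0}}\gtrsim N^{s+1/2-\alpha}\gg N^{3s}.$$
This contradicts the existence of a $C^3$ extension. $\square$

\section{Integrals of motion}

The solutions of Section 5 are too rough for integration by parts, so we obtain the energy law by approximation.

\hd{Proposition 3} For every real $c$ and real $v_0$, the solution constructed in Section 5 satisfies $J_2=const$.

\pf Replace $\p_x(v^2)$ in (\ref{duh}) by $\Pi_n(v,v)$. By Proposition 2 and Lemma 5, the new bilinear operator tends to $\cN$ in norm as $n\to\infty$. Hence for large $n$ the new equation has a real solution $v^n$ on the same interval, and $v^n\to v$ in $C([-T,T];L^2)$. Its right-hand side belongs to $L^2$ in all variables, and $\Omega$ is self-adjoint. Therefore
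$$\frac d{dt}\|v^n\|_{L^2}^2=6\int_0^\infty\!\!\int_{-\infty}^\infty P_{<n}v^n\,\p_x(P_{<n}v^n)^2\,dx\,dy=0 ,$$
and we let $n\to\infty$. $\square$

\medskip
This completes the proof of Theorem 2. For $c\le0$ and $c=1$ the local existence time depends only on $J_2$, so the solution continues to all $t$ in steps of equal length. On any bounded time interval the solution map is locally a finite composition of analytic maps, and hence is analytic. It commutes with shifts in $x$. If $v_0\in H^{l,0}$, the shifted datum is a $C^l$ function of the shift with values in $L^2$. The same is then true of the solution, with values in $C([-T,T];L^2)$, so $v\in C(\mathbb R;H^{l,0})$. Theorem 1 is proved.

\end{document}
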